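\documentclass[a4paper]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\defn}[1]{\underline{#1}}
\newcommand{\sd}{\mathbin\triangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\bad}{bad}

\begin{document}
\title{A union theorem for strong $\Delta$-matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
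We study the problem of writing a vector as a sum of feasible sets, one from each of a list of $\Delta$-matroids given by oracles.
This contains the matroid parity problem, and so needs exponentially many queries in general.
We show that it can be solved in polynomial time whenever the $\Delta$-matroids are strong and each occurs at least twice in the list.
No representation is assumed, and neither hypothesis can be dropped.
The algorithm comes with a min--max formula of Tutte--Berge type.
As corollaries, matroid parity is polynomial in the union of any matroid with itself, and partitions into $k$ feasible sets of any strong $\Delta$-matroid can be found in polynomial time.
\end{abstract}

\section{Introduction}

The theorem goes back to Edmonds and Fulkerson \cite{EF65} that one can decide efficiently whether a set splits into independent sets of given matroids $M_1,\dots,M_k$.
Their argument uses only the exchange axiom, so it applies to any matroids for which we can test independence.
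The corresponding question for $\Delta$-matroids is whether a given vector $w$ lies in the sum
\[
M_1+\dots+M_k=\{\eps_{A_1}+\dots+\eps_{A_k}\colon A_c\in M_c\}\subseteq\mathbb Z^n,
\]
where $\eps_A$ is the indicator vector of $A$.
This question includes both matroid union and matching in general graphs.
Unfortunately, as Bouchet observed for the closely related delta-covering problem \cite{Bou95}, it also includes matroid parity.
By results of Lov\'asz \cite{Lov81} and of Jensen and Korte \cite{JK82}, it therefore needs exponentially many oracle queries.

The known algorithms avoid this obstruction by restricting the class of $\Delta$-matroids or the way they are presented.
Geelen, Iwata and Murota \cite{GIM03} treat $\Delta$-matroids represented by skew-symmetric matrices, extending the work of Lov\'asz and of Gabow and Stallmann \cite{GS86} on linear matroid parity.
Kazda, Kolmogorov and Rol\'inek \cite{KKR19} treat even $\Delta$-matroids whose feasible sets are listed explicitly.
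See \cite{Lov97,BJ00} for the surrounding structure theory.

Our approach has the following combinatorial motivation.
The solutions of $w=\eps_A+\eps_B$ with $A,B\in M$ are the \emph{antipodes} of $M$ in the face of the cube centred at $w/2$.
Calvert, Dermenjian, Fink and Smith \cite{CDFS26} showed that $M$ is a \emph{strong} $\Delta$-matroid exactly when no face of dimension at least three has a \emph{peerless} antipode, that is, a unique one.
The exponential lower bounds work by hiding one feasible set, and hence one solution, among many candidates.
The characterisation suggests that this cannot be done once each summand has a second copy to exchange with.
Our first main theorem shows that in this situation the obstruction disappears altogether.

\begin{mainthm}\label{thm:A}
Let $M_1,\dots,M_k$ be strong $\Delta$-matroids on $[n]$, each given by a membership oracle and one feasible set.
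Suppose that each of them occurs at least twice in the list, the repetitions being specified in the input.
Given $w\in\{0,\dots,k\}^n$, one can find feasible sets $A_c\in M_c$ minimising
\[
\lVert w-\eps_{A_1}-\dots-\eps_{A_k}\rVert_1
\]
deterministically, in time polynomial in $n$ and $k$.
\end{mainthm}

Matroids and even $\Delta$-matroids are strong, and the list may contain any number of different ones.
Both hypotheses are needed: exponentially many queries can be required if just one summand is not repeated, or if a repeated summand is not strong (Proposition~\ref{prop:lower}).

We draw several consequences in Corollary~\ref{cor:applications}.
For instance, although matroid parity is intractable in a general matroid $M$, it is polynomial in the union $M\vee M$.
We can also decide whether two strong $\Delta$-matroids have a common point of the form $\frac12(\eps_A+\eps_{A'})$, and whether the ground set splits into $k$ feasible sets.

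The obstructions found by the algorithm are built from single elements and from sets with prescribed parities.
We call them \emph{barriers} (see Definition~\ref{def:barrier}).

\begin{mainthm}\label{thm:B}
Under the hypotheses of Theorem~\ref{thm:A}, the $\ell_1$-distance from $w$ to $M_1+\dots+M_k$ equals the maximum value of a barrier.
A barrier of maximum value can be found in polynomial time.
\end{mainthm}

The shape of this formula follows the Tutte--Berge formula.
When $k=2$ and $w$ is the all-ones vector $\one$, it computes the diameter $\max|A\sd B|$ of a $\Delta$-matroid.
A different formula for the diameter of an even $\Delta$-matroid, conjectured by Bouchet and recorded in \cite{Gee95}, was recently disproved by Wang and Yan \cite{WY26}.
The parity argument behind their counterexample is an instance of a barrier (Example~\ref{ex:triples}).

The proof has two halves.
In Section~\ref{s:blossoms} we follow Edmonds' strategy of shrinking blossoms \cite{Edm65}, as adapted to $\Delta$-matroids in \cite{GIM03,KKR19}.
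This half works for any list of even $\Delta$-matroids.
The difficulty is to know when to stop, since evaluating a barrier is itself a parity problem.
The main new ingredient is Section~\ref{s:barriers}, where we use the repeated summands to evaluate a barrier by polynomially many tests on at most four elements each.
Both theorems are deduced in Section~\ref{s:union}.

\section{Exchange properties and barriers}

\subsection{$\Delta$-matroids}

A \defn{$\Delta$-matroid} is a nonempty set system $M$ on $[n]$, whose members are called \defn{feasible}, such that for all $A,B\in M$ and $e\in A\sd B$ there is $f\in A\sd B$ with $A\sd\{e,f\}\in M$.
Here $f=e$ is allowed.
It is \defn{strong} if $f$ can always be chosen so that $B\sd\{e,f\}\in M$ as well, and \defn{even} if all feasible sets have the same parity.
Write $\overline M$ for the set system on $[n]\cup\{*\}$ obtained by adding $*$ to every feasible set of odd size.
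We use two known results.

\begin{theorem}[{\cite{Wen93}}]\label{thm:wenzel}
Let $M$ be an even $\Delta$-matroid, $A,B\in M$ and $e\in A\sd B$.
Then there is $f\in(A\sd B)\setminus\{e\}$ such that $A\sd\{e,f\}$ and $B\sd\{e,f\}$ are both feasible.
\end{theorem}

\begin{theorem}[{Geelen, Murota; see \cite[Theorem A]{CDFS26}}]\label{thm:lift}
A $\Delta$-matroid $M$ is strong if and only if $\overline M$ is an even $\Delta$-matroid.
\end{theorem}

We refer to Theorem~\ref{thm:wenzel} as \defn{exchanging} $A$ and $B$ at $e$.
The next lemma combines two standard constructions, aggregation and the upper matroid (compare \cite{Bou87,BC95}).

\begin{lemma}\label{lem:upper}
Let $M$ be an even $\Delta$-matroid, and fix a family of disjoint sets $X\subseteq[n]$, each with a parity $\pi(X)$.
Let $\bad(F)$ consist of those $X$ with $|F\cap X|\not\equiv\pi(X)\bmod 2$.
Then the subsets of the sets $\bad(F)$, for $F\in M$, are the independent sets of a matroid.
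\end{lemma}

\begin{proof}
We first show that $D=\{\bad(F)\colon F\in M\}$ is a $\Delta$-matroid.
Let $X\in\bad(F)\sd\bad(F')$.
We maintain $H\in M$ and a member $Z$ of the family with $\bad(H)=\bad(F)\sd\{X\}\sd\{Z\}$, starting from $H=F$ and $Z=X$.
While $Z\in\bad(H)\sd\bad(F')$, exchange $H$ and $F'$ at some $e\in Z$, replace $H$ by $H\sd\{e,f\}$, and replace $Z$ by the member containing $f$.
If there is no such member then $\bad(F)\sd\{X\}\in D$.
Otherwise, as $|H\sd F'|$ decreases, we stop with $Z\ne X$ and $Z\in\bad(F)\sd\bad(F')$, as required.

Now let $I\in D$ have maximum size, let $J\in D$, and let $X\in J\setminus I$.
The exchange axiom gives $Z\in I\setminus J$ with $I\sd\{X,Z\}\in D$.
Hence the members of maximum size are the bases of a matroid, and repeating the step shows that every $J\in D$ is contained in one of them.
\end{proof}

\subsection{Fundamental graphs}

Let $M$ be an even $\Delta$-matroid and $A\in M$.
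The \defn{fundamental graph} $G_A$ has an edge $uv$ whenever $A\sd\{u,v\}\in M$.
Passing from $A$ to $A\sd\{u,v\}$ is called \defn{pivoting} on $uv$.
The following facts are well known, but we include the short proofs.

\begin{lemma}\label{lem:matching}
Let $S$ be a subset of the ground set.
\begin{enumerate}
\item If $A\sd S\in M$, then $G_A[S]$ has a perfect matching.
\item If an edge $uv$ of $G_A[S]$ lies in every perfect matching of $G_A[S]$, then $A\sd S\in M$ if and only if $A\sd(S\setminus\{u,v\})\in M$.
\item If $G_A[S]$ has a unique perfect matching, then $A\sd S\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $A\sd S\in M$, exchanging $A$ and $A\sd S$ at $u$ gives an edge $uf$ with $A\sd(S\setminus\{u,f\})\in M$.
This proves (1) by induction, and then the forward direction of (2).
For the converse, exchange $A\sd\{u,v\}$ and $A\sd(S\setminus\{u,v\})$ at $v$, obtaining $f$.
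If $f=u$ then $A\sd S\in M$.
Otherwise $uf$ is an edge and $A\sd(S\setminus\{u,f\})\in M$, so (1) gives a perfect matching avoiding $uv$.
Part (3) follows from (2) by induction.
\end{proof}

\begin{lemma}\label{lem:pivot}
Let $A'$ be obtained from $A$ by pivoting on $uv$, and let $x,y\notin\{u,v\}$.
\begin{enumerate}
\item The pair $uv$ is an edge of $G_{A'}$, and $xu$ is an edge of $G_{A'}$ if and only if $xv$ is an edge of $G_A$.
\item The pivot does not change whether $xy$ is an edge if, in $G_A$, the vertex $u$ is adjacent to neither $x$ nor $y$, or the vertex $x$ is adjacent to neither $u$ nor $v$.
\item If $u,v\in X$ and $y\notin X$, the pivot does not change whether $y$ has a neighbour in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the definition and (2) is Lemma~\ref{lem:matching}(2) for $S=\{u,v,x,y\}$.
For (3), use (1) if $y$ is adjacent to $u$ or $v$, and (2) otherwise.
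\end{proof}

\subsection{Barriers}

Fix $\Delta$-matroids $M_1,\dots,M_k$ on $[n]$ and $w\in\{0,\dots,k\}^n$, and write $w(X)=\sum_{e\in X}w_e$.

\begin{definition}\label{def:barrier}
A \defn{barrier} consists of sets $U_0,U_1\subseteq[n]$ and a family $\cB$ of subsets of $[n]$, all pairwise disjoint, together with parities $\pi_1(X),\dots,\pi_k(X)$ for each $X\in\cB$ such that $\sum_c\pi_c(X)\not\equiv w(X)\bmod2$.
Put
\[
h_c(F)=|F\cap U_0|+|U_1\setminus F|+\bigl|\{X\in\cB\colon|F\cap X|\not\equiv\pi_c(X)\bmod 2\}\bigr|.
\]
The \defn{value} of the barrier is
\[
\sum_{e\in U_0}w_e+\sum_{e\in U_1}(k-w_e)+|\cB|-\sum_{c=1}^k\max_{F\in M_c}h_c(F).
\]
\end{definition}

\begin{example}\label{ex:triples}
Split $[12]$ into four triples, and let $M$ consist of the sets having odd intersection with exactly one triple.
Up to a twist, this is the twelve-element even $\Delta$-matroid of \cite{WY26}.
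The centre of the cube lies in the convex hull of $M$, and the coordinate sum of $\one$ has the right parity to lie in $M+M$.
However, the four triples with all parities zero and $U_0=U_1=\varnothing$ form a barrier of value $4-1-1=2$.
By Lemma~\ref{lem:weak} below, $\one\notin M+M$.
\end{example}

\section{Blossoms for sums of even $\Delta$-matroids}\label{s:blossoms}

Throughout this section $M_1,\dots,M_k$ are arbitrary even $\Delta$-matroids on $[n]$.

\subsection{States and walks}

Let $V=[n]\times[k]$.
We call $(e,c)\in V$ a \defn{vertex} of \defn{colour} $c$.
A \defn{state} is a tuple $\sigma=(A_1,\dots,A_k)$ with $A_c\in M_c$, viewed as a subset of $V$.
The states form an even $\Delta$-matroid on $V$, so each has a fundamental graph $G_\sigma$.
Every edge of $G_\sigma$ joins two vertices of the same colour.
To \defn{flip} a set of vertices is to take the symmetric difference with it.

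We will shrink a set $X$ by asking only for the correct total parity on $X$.

\begin{definition}
A \defn{grouping} $\cX$ is a partition of $[n]$ into \defn{parts}, each declared to be a \defn{point} or a \defn{block}, where points are singletons.
The vertices of a part $X$ are those of $V(X)=X\times[k]$.
Let $t=|\sigma\cap V(X)|-w(X)$.
The \defn{deficiency} of $X$ is $|t|$ if $X$ is a point, and the residue of $t$ in $\{0,1\}$ modulo $2$ if $X$ is a block.
The part is \defn{defective} if this is nonzero.
We write $d_\cX(\sigma)$ for the total deficiency.
\end{definition}

When all parts are points, $d_\cX$ is the distance in Theorem~\ref{thm:A}.
The parity of $d_\cX(\sigma)$ depends on neither $\cX$ nor $\sigma$.
A barrier \defn{respects} $\cX$ if the elements of $U_0\cup U_1$ are points and each member of $\cB$ is a union of parts.

\begin{lemma}\label{lem:weak}
The value of a barrier respecting $\cX$ is at most $d_\cX(\sigma)$, for every state $\sigma$.
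\end{lemma}

\begin{proof}
Let $y=\sum_c\eps_{A_c}$.
Bounding each maximum below by $h_c(A_c)$, the value is at most $\sum_{U_0}(w_e-y_e)+\sum_{U_1}(y_e-w_e)$ plus the number of $X\in\cB$ with $|A_c\cap X|\equiv\pi_c(X)$ for all $c$.
Each such $X$ has $y(X)\not\equiv w(X)$, and so contains a defective part.
\end{proof}

This proof does not use evenness.

Flipping one vertex changes the deficiency of its part by $\pm1$; the vertex is a \defn{source} if the change is $-1$.
Two vertices of a block are \defn{mates} if their colours differ, and two vertices of a point are mates if exactly one belongs to $\sigma$.
Flipping two mates leaves the deficiency unchanged.
Not being mates is an equivalence relation on $V(X)$, whose classes we call the \defn{sides} of $X$.
In a defective block every vertex is a source, and in a defective point the sources form one side.

\begin{definition}
A \defn{walk} of length $s\ge0$ is a sequence $b_0,a_1,b_1,\dots,a_s,b_s$ in which $b_0$ is a source, each $b_{i-1}a_i$ is an edge of $G_\sigma$ joining different parts, and $a_i,b_i$ are mates.
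A vertex is \defn{outer} if some walk ends there, and its \defn{depth} is the least length of such a walk.
A \defn{conflict} is an edge joining outer vertices in different parts.
Its \defn{length} is the sum of their depths.
\end{definition}

Depths are constant on sides, and can be computed by breadth-first search.
We always write $X_i$ for the part containing $b_i$.

\begin{lemma}\label{lem:simple}
Let $b_0,a_1,\dots,b_s$ be a shortest walk to $b_s$, and suppose there is no conflict of length less than $2s-1$.
Then $X_1,\dots,X_s$ are distinct and not defective.
\end{lemma}

\begin{proof}
Each $b_i$ has depth $i$.
The vertex $a_i$ cannot be outer of depth less than $i$, as $b_{i-1}a_i$ would then be too short a conflict.
If $X_i$ is defective then, since $b_i$ is not a source, its mate $a_i$ is one.
If $X_i=X_j$ with $1\le j<i$, then $b_i$ is not a mate of $a_j$, so $a_i$ is a mate of $a_j$ and has depth at most $j$.
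Both cases are therefore impossible.
\end{proof}

\subsection{From conflicts to blossoms}

Consider a conflict $b_sb'_t$ of minimum length, with shortest walks $b_0,a_1,\dots,b_s$ and $b'_0,a'_1,\dots,b'_t$ passing through parts $X_i$ and $X'_j$.
If $s\ge t+2$, then extending the second walk by $b_s,a_s$ shows that $b_{s-1}a_s$ is a conflict with depths $s-1$ and $t+1$.
So we may assume that $|s-t|\le1$, and Lemma~\ref{lem:simple} applies to both walks.
We call them \defn{separated} if $b_0\ne b'_0$ and
\begin{equation}\label{eq:separated}
\text{for $j<i$, no mate of $b_i$ is adjacent to $b'_j$, and no mate of $b'_i$ is adjacent to $b_j$.}
\end{equation}
We record three observations.
\begin{enumerate}
\item[(W1)] If $X_i=X'_j$ with $i,j\ge1$, then $a_i$ and $a'_j$ lie on the same side, and $i=j$.
Indeed, if they were mates then $b'_{j-1}a'_j$ would be a conflict of length at most $i+j-1$.
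So they have the same mates, and comparing the depths of $b_i$ and $b'_j$ gives $i=j$.
In particular, separated walks share no part of positive index.
\item[(W2)] The only edges among the vertices $b_i$ and $b'_j$ of separated walks are $b_sb'_t$, and possibly $b_0b'_0$ if these two lie in one block.
Any other edge would be a shorter conflict, except perhaps one between consecutive vertices $b_{i-1},b_i$ or $b'_{j-1},b'_j$, and these have different colours.
\item[(W3)] No mate of $b_i$ is adjacent to $b_j$ for $j\le i-2$, because $b_i$ has depth $i$. The same holds on the second walk.
\end{enumerate}

\begin{definition}
Suppose the two walks are separated and start in the same part, and that this part has deficiency one.
The union of the parts they visit is a \defn{blossom} of $\sigma$.
\end{definition}

A blossom contains at least two parts and has total deficiency one.

\begin{proposition}\label{prop:conflict}
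Given a state with a conflict, one can find in polynomial time either a state of smaller deficiency, or a state of the same deficiency with a blossom.
\end{proposition}

\begin{proof}
Choose two walks as above, with $s\ge t$.
Suppose first that they are not separated.
If a mate $x$ of $b_i$ is adjacent to $b'_j$ with $j<i$, then these lie in different parts by (W1) and Lemma~\ref{lem:simple}.
We may then reroute the first walk as $b'_0,\dots,b'_j,x,b_i,\dots,b_s$, and similarly with the walks interchanged.
So we may assume that $b_0=b'_0$.
Then $t\ge1$, as otherwise $s=1$ and $b_0$ would be adjacent to both $a_1$ and $b_1$, which have different colours.

Pivot on $b_0a_1$.
This preserves the deficiency and turns $a_1$ and its former mates into sources.
By minimality of the conflict and (W3), the vertex $b_0$ had no neighbours on the two walks other than $a_1$ and $a'_1$.
So Lemma~\ref{lem:pivot}(2) shows that $b_sb'_t$ and all non-initial edges of both walks survive.
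The first walk can now start at $b_1$.
If $X'_1=X_1$, the second can start at $b'_1$ by (W1).
Otherwise it can start with $a_1,a'_1$ by Lemma~\ref{lem:pivot}(1).
The new state therefore has a shorter conflict, and after polynomially many repetitions the walks are separated.

If separated walks do not form a blossom, then they start in different parts, or in a point of deficiency at least two.
Flipping all their vertices lowers the deficiency by two, so it suffices to show that these vertices have a unique perfect matching.
The vertices $b_i,b'_j$ outnumber the others by two.
By (W2), a perfect matching must use $b_sb'_t$ and match the rest of them with the vertices $a_i,a'_j$.
Taking the latter in decreasing order of index, \eqref{eq:separated} and (W3) force the edges $b_{i-1}a_i$ and $b'_{j-1}a'_j$.
\end{proof}

\subsection{Shrinking blossoms}

\begin{lemma}\label{lem:exit}
Let $X$ be a blossom of $\sigma$.
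Let $\rho$ be a state that agrees with $\sigma$ on $V(X)$ and satisfies $G_\rho[V(X)]=G_\sigma[V(X)]$.
If $p\notin V(X)$ has a neighbour in $V(X)$ in the graph $G_\rho$, then one can find $S\subseteq V(X)$ such that $\rho\sd(S\cup\{p\})$ is a state with no defective part inside $X$.
\end{lemma}

\begin{proof}
Call a vertex of $V(X)$ \emph{forward} if it is a source or a mate of some $a_i$ or $a'_j$.
All of the $b_i$ and $b'_j$ are forward.
A vertex of $X_i$ that is not forward is a mate of $b_i$, and likewise on the second walk.
In each of the two cases below, $S$ consists of one source and some pairs of mates.
So it suffices to show that $G_\rho[S\cup\{p\}]$ has a unique perfect matching.

Suppose that $p$ has a forward neighbour $x$.
By symmetry it lies in some $X_i$, and we take $i$ minimal.
Let $S=\{b_0,a_1,\dots,b_{i-1},a_i,x\}$.
For $j<i$, the vertex $b_j$ is not adjacent to $p$.
Nor is it adjacent to $x$: for $j=i-1$ the colours differ, and for $j<i-1$ we would have a conflict of length at most $2i-2<s+t$.
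By (W2) and (W3), the neighbours of $b_j$ in $S\cup\{p\}$ are among $a_1,\dots,a_{j+1}$.
This forces $b_0a_1,b_1a_2,\dots$ in turn, and finally $xp$.

Otherwise choose a neighbour $x$ of $p$ whose part has the largest possible index $j$ on either walk, say $x\in V(X_j)$.
If $j=0$ then $X_0$ is a point, as $x$ is not a source.
Let
\[
S=\{b'_0,a'_1,\dots,a'_t,b'_t\}\cup\{b_s,a_s,\dots,a_{j+1},b_j,x\}.
\]
The vertices $b_i,b'_i$ in $S$ together with $p$ outnumber the others by two, and by (W2) they span only the edge $b_sb'_t$.
A perfect matching uses this edge and matches the rest of them with $x$ and the vertices $a_i,a'_i$.
We go through the latter in decreasing order of index.
Those of index greater than $j$ are not adjacent to $p$, so \eqref{eq:separated} and (W3) match each to its predecessor on its walk.
Next $x$ can only be matched to $p$, by \eqref{eq:separated}.
The remaining edges of the second walk are then forced.
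\end{proof}

Write $\cX/X$ for the grouping in which the parts inside $X$ are merged into one block.
If $X$ is a blossom of $\sigma$, then $d_{\cX/X}(\sigma)=d_\cX(\sigma)$.

\begin{proposition}\label{prop:shrink}
Let $X$ be a blossom of $\sigma$, and let $\delta=d_\cX(\sigma)$.
Given a state $\tau$ with $d_{\cX/X}(\tau)<\delta$, one can find in polynomial time a state $\tau'$ with $d_\cX(\tau')<\delta$.
\end{proposition}

\begin{proof}
We maintain a state $\rho$ as in Lemma~\ref{lem:exit} with $d_\cX(\rho)=\delta$, starting from $\rho=\sigma$.
Outside $X$, the state $\rho$ has deficiency $\delta-1$, while by parity $\tau$ has deficiency at most $\delta-2$.
So some part outside $X$ has larger deficiency in $\rho$ than in $\tau$, and it contains a source $p$ of $\rho$ with $p\in\rho\sd\tau$.
If $p$ has a neighbour in $V(X)$, Lemma~\ref{lem:exit} gives a state of deficiency $\delta-2$.

Otherwise exchange $\rho$ and $\tau$ at $p$, obtaining a vertex $p'\notin V(X)$, and pivot $\rho$ on $pp'$.
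By Lemma~\ref{lem:pivot}(2) the graph on $V(X)$ is unchanged.
Either the deficiency drops and we are done, or it stays the same and we repeat with $|\rho\sd\tau|$ smaller.
\end{proof}

\section{Barriers from repeated summands}\label{s:barriers}

We continue with even $\Delta$-matroids and a fixed grouping $\cX$.
We now assume that the colours are partitioned into classes of size at least two, with $M_c=M_{c'}$ whenever $c,c'$ are in one class.
Distinct colours in a class are called \defn{twins}.
Our goal is the following.

\begin{proposition}\label{prop:search}
Given a state $\sigma$, one can find in polynomial time either a state of the same deficiency with a conflict, or a barrier respecting $\cX$ of value $d_\cX(\sigma)$.
\end{proposition}

To prove this, we will move the deficiency into each block that it can reach, and carry out a local test at every step.

\subsection{Quiet states}

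A state is \defn{quiet} if it has no conflict.
In a quiet state, a part is \defn{reached} if it is defective or contains a neighbour of an outer vertex of another part.
A vertex of a reached part is \defn{inner} if it is not outer.
If $a$ is adjacent to an outer vertex of another part, then the side of $a$ is inner and the mates of $a$ are outer.
In a defective part, the outer vertices are exactly the sources.
In particular a reached block has no inner colour if it is defective, and exactly one otherwise.

For a reached part $X$, each set $X^c=X\times\{c\}$ is entirely outer or entirely inner.
Define $\pi_c(X)\in\{0,1\}$ by
\[
|A_c\cap X|\equiv\pi_c(X)\bmod2\quad\Longleftrightarrow\quad X^c\text{ is outer.}
\]
For a point this does not depend on $c$.
For $F\in M_c$, let $\bad_c(F)$ be the set of reached parts $X$ with $|F\cap X|\not\equiv\pi_c(X)$.
Thus $\bad_c(A_c)$ consists of the parts that are inner in colour $c$.

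The \defn{distance} of a defective part is zero.
The distance of any other reached part is one more than the least depth of an outer vertex outside it with a neighbour in it.

\begin{definition}
A \defn{fork} at a block $Y$ is a set of four vertices $\{x,x',y,y'\}$ such that $\sigma\sd\{x,x',y,y'\}$ is a state, $x,x'$ are outer vertices of different parts, and $y,y'$ are inner vertices of $Y$.
\end{definition}

By Lemma~\ref{lem:matching}, the vertices $x,x'$ are matched to $y,y'$ in $G_\sigma$.
So all four have the same colour, and $x,x'\notin V(Y)$.
An edge with two outer ends lies inside one block; we call a pivot on it \defn{internal}.

\begin{lemma}\label{lem:internal}
An internal pivot takes a quiet state to a quiet state with the same deficiencies, depths, reached parts, distances and parities $\pi_c$, and with forks at the same blocks.
\end{lemma}

\begin{proof}
Let the edge be $uv$, inside $X^c$.
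An outer vertex outside $X^c$ is adjacent to neither $u$ nor $v$, so it keeps its neighbourhood.
The set of neighbours of $X^c$ outside $X^c$ is unchanged by Lemma~\ref{lem:pivot}(3).
As $X^c$ is a single side, induction on depth shows that the depths, reached parts and distances are unchanged.
A conflict in the new state would have an end outside $X^c$, and so would have been present before.
The deficiencies and parities are clearly unchanged.

Let $\{x,x',y,y'\}$ be a fork at $Y$, labelled so that $x'\notin X^c$ and $x'y$ is an edge.
Put $\sigma_1=\sigma\sd\{x',y\}$.
Then $xy'$ is an edge of $G_{\sigma_1}$, and so is $uv$ because $x'$ is adjacent to neither end.
Pivot $\sigma_1$ on $uv$.
If $x\in X^c$, then $y'$ still has a neighbour $x_1\in X^c$.
If $x\notin X^c$, then $x$ is adjacent to neither $u$ nor $v$ in $G_\sigma$.
The same holds in $G_{\sigma_1}$, since $x'$ is adjacent to none of $x,u,v$, and so $y'$ is still adjacent to $x_1=x$.
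In both cases $\{x_1,x',y,y'\}$ is a fork of $\sigma\sd\{u,v\}$.
The converse follows by pivoting back.
\end{proof}

A block $X$ is \defn{aligned} if it is defective and $A_c\cap X=A_{c'}\cap X$ for all twins $c,c'$.
It is \defn{tidy} if it is aligned or would become so after flipping one vertex.

\begin{lemma}\label{lem:align}
In a quiet state, any defective block $X$ can be aligned by polynomially many internal pivots inside $V(X)$.
\end{lemma}

\begin{proof}
Fix one colour $c'$ in each class.
While $A_c$ and $A_{c'}$ differ at some $e\in X$ for a twin $c$ of $c'$, exchange them at $e$ to obtain $f$.
If $f\notin X$, then $(e,c),(f,c),(f,c')$ is a walk and $(f,c')(e,c')$ is a conflict.
So $f\in X$, and pivoting on $(e,c)(f,c)$ brings $A_c$ closer to $A_{c'}$.
The state remains quiet by Lemma~\ref{lem:internal}.
\end{proof}

\subsection{Moving the deficiency}

From now on we keep all defective blocks aligned.
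A \defn{move} from a quiet state is a pivot on an edge $ba$, where $b$ is a source and $a$ lies in a different part $Y$.
If the result is quiet and $Y$ is a block, the move ends by aligning $Y$.
A move preserves the total deficiency.
If its result is quiet, then every tidy block remains tidy.

To \defn{travel} to a reached part $Z$ at distance $m\ge1$, take a walk $b_0,a_1,\dots,b_{m-1}$ and an edge $b_{m-1}a_m$ into $Z$, make the move on $b_0a_1$, and repeat.
If $m\ge2$, then $X_1,\dots,X_{m-1}$ and $Z$ are distinct and not defective, by Lemma~\ref{lem:simple} and the minimality of $m$.
Moreover $b_0$ is adjacent to none of the listed vertices except $a_1$.
So all later edges survive the pivot, and $b_1$ becomes a source.
Hence after at most $m$ moves we either meet a conflict or make $Z$ defective.

A quiet state is \defn{settled} if all its reached blocks are tidy.
The next lemma shows that a move from a settled state loses no reached part.

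\begin{lemma}\label{lem:invariance}
Let $\sigma$ be settled, let $b$ be a source in a part $X$, and let $a$ be a neighbour of $b$ in a different part $Y$.
If $\sigma'=\sigma\sd\{a,b\}$ is quiet, then every part reached in $\sigma$ is reached in $\sigma'$, with the same parities $\pi_1,\dots,\pi_k$.
\end{lemma}

\begin{proof}
Let $c$ be the colour of $a$ and $b$, and call a reached part \emph{kept} if it satisfies the conclusion.
In a kept part the outer vertices of $\sigma$ and $\sigma'$ agree, except that $X^c$ becomes inner and $Y^c$ becomes outer.
In $\sigma'$ the vertex $a$ is a source adjacent to $b$, so $X$ and $Y$ are kept.
The other defective parts are clearly kept.
Any remaining part is kept once one of its inner vertices is adjacent in $G_{\sigma'}$ to a $\sigma'$-outer vertex of another part.

Below, `inner', `outer' and `adjacent' refer to $\sigma$.
Suppose some reached part is not kept.
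Following a walk towards it, we find an edge $xy$ where $x$ is an outer vertex of a kept part and the part of $y$ is not kept.
Consider any such edge.
The vertex $y$ is not adjacent to $b$, as otherwise $ay$ would be an edge of $G_{\sigma'}$.
If $x\notin X^c$, then $x$ is not adjacent to $b$ either.
In that case $xy$ survives the pivot and $x$ stays outer, a contradiction.
So every such edge has $x\in X^c\setminus\{b\}$.
In particular $X$ is a block, and it is aligned in $\sigma$.

Write $x=(e,c)$ and $y=(f,c)$, and let $c'$ be a twin of $c$.
Let $Q$ be the set of elements of $A_c\sd A_{c'}$ lying in kept parts.
As $\sigma$ is settled, each kept part has at most one element of $Q$, and $X$ has none.
Let $Q_c$ and $Q_{c'}$ be the elements of $Q$ that are inner in colours $c$ and $c'$ respectively.
For $q\in Q$ the vertices $(q,c)$ and $(q,c')$ are mates, so if one is inner then the other is outer.

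The set $F=A_c\sd\{e,f\}$ lies in $M_c=M_{c'}$.
So $A_{c'}\sd F$ has a perfect matching in colour $c'$, and its elements in kept parts are those of $Q\cup\{e\}$.
The elements of $Q_c\cup\{e\}$ are outer in colour $c'$.
By what we showed above, they are matched into kept parts, and hence into $Q_{c'}$.
Thus $|Q_c|+1\le|Q_{c'}|$.
Likewise $A_c\sd A_{c'}$ has a perfect matching in colour $c$.
The elements of $Q_{c'}$ are outer in this colour and lie outside $X$, so they are matched into $Q_c$.
Thus $|Q_{c'}|\le|Q_c|$, a contradiction.
\end{proof}

\subsection{Forks}

We show that a fork always leads to progress, and that the absence of forks gives a bound on all feasible sets.

\begin{lemma}\label{lem:fork}
From a settled state with a fork, one can reach in polynomially many moves a state that is not settled.
\end{lemma}

\begin{proof}
Let $\{x,x',y,y'\}$ be a fork at $Y$, and assume that all states we meet are settled.
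Suppose $Y$ has distance at least two, and make the first move $b_0a_1$ of travelling to $Y$.
The vertices $x,x'$ have neighbours in $Y$, so they are not sources and lie outside the part of $b_0$.
Hence $b_0$ has no neighbour in the fork, and $a_1$ does not belong to it.
By Lemma~\ref{lem:matching}(2), flipping all six vertices gives a state.
Lemmas~\ref{lem:invariance} and~\ref{lem:internal} now show that there is still a fork at $Y$ after the move.

We may therefore assume that some source $b$ has a neighbour $a\in V(Y)$.
We claim that some fork at $Y$ contains a source.
If neither $x$ nor $x'$ is one, then $b,x,x'$ lie in three different parts and are pairwise non-adjacent.
Exchange $\sigma\sd\{b,a\}$ and $\sigma\sd\{x,x',y,y'\}$ at $x$, obtaining $z$.
Lemma~\ref{lem:matching}(1) rules out $z=x'$ and $z=a$.
If $z=b$ then $\{b,x',y,y'\}$ is a fork, and otherwise $\{b,x,a,z\}$ is a fork.
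This proves the claim.

So let $x$ be a source, with $xy$ an edge, and pivot on $xy$.
Now $y'$ is a source adjacent to $x'$.
If the new state were quiet, then $x'$ would still be outer by Lemma~\ref{lem:invariance}, and $x'y'$ would be a conflict.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\sigma$ be a quiet state with no fork, and let $F\in M_c$.
Then
\[
\bigl|\bad_c(F)\setminus\{\text{blocks in }\bad_c(A_c)\}\bigr|\le|\bad_c(A_c)|.
\]
\end{lemma}

\begin{proof}
We work in colour $c$ and write $A=A_c$.
While some edge joins two outer elements of $A\sd F$, pivot on it.
By Lemma~\ref{lem:internal} this changes neither the hypotheses nor the conclusion.
So we may assume that, within $A\sd F$, every neighbour of an outer element is inner.

Let $S$ consist of one element of $A\sd F$ from each part in $\bad_c(F)\setminus\bad_c(A)$.
These elements are outer and pairwise non-adjacent.
By Lemma~\ref{lem:matching}(1),
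\begin{equation}\label{eq:half}
\text{if $A\sd W\in M_c$, then at most half of $W$ lies in $S$.}
\end{equation}
Start from $W=\varnothing$.
While there is $e\in S\setminus W$, exchange $A\sd W$ and $F$ at $e$ to obtain $f$, and add $e$ and $f$ to $W$.
By \eqref{eq:half} we have $f\notin S$ each time.
We end with $W=S\sqcup S'\subseteq A\sd F$, where $|S'|=|S|$ and $A\sd W\in M_c$.
A perfect matching of $W$ matches $S$ to $S'$, so the elements of $S'$ are inner.

Suppose that $y,y'\in S'$ lie in the same block.
Choose a minimal $W_0\subseteq W$ that contains $y$ and $y'$, has exactly half its elements in $S$, and satisfies $A\sd W_0\in M_c$.
If $W_0$ contained a third element $z$ of $S'$, exchanging $A\sd W_0$ and $A$ at $z$ would remove $z$ and one other element from $W_0$.
By \eqref{eq:half} that element lies in $S$, contradicting minimality.
So $W_0$ is a fork, which is impossible.

Hence the elements of $S'$ lie in distinct parts of $\bad_c(A)$.
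None of these parts is a point of $\bad_c(F)$, since $A$ and $F$ agree on such a point.
So $|S|$ plus the number of points in $\bad_c(F)\cap\bad_c(A)$ is at most $|\bad_c(A)|$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:search}]
We stop as soon as any state has a conflict.
First align the defective blocks.
While some reached block is not tidy, travel to it.
Each such journey increases the number of tidy blocks, so we arrive at a settled state, which we again call $\sigma$.

For each reached block, travel to it from $\sigma$, inspecting every state on the way, including $\sigma$ itself.
If one of them is not settled, or has more reached parts than $\sigma$, restart the whole procedure from that state.
If one has a fork, apply Lemma~\ref{lem:fork} and restart from the resulting state.
From one choice of $\sigma$ to the next, the pair
\[
(\text{number of tidy blocks},\ \text{number of reached parts})
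\]
increases lexicographically.
So there are $O(n^2)$ restarts.

In the last round all inspected states are settled and have no fork.
By Lemmas~\ref{lem:invariance} and~\ref{lem:internal} they have the same reached parts and the same parities $\pi_c$.
Every reached block is aligned in one of them, so $\pi_c=\pi_{c'}$ and $\bad_c=\bad_{c'}$ for twins $c,c'$.
A move in colour $c$ from a part $X$ to a part $Y$ replaces $Y$ by $X$ in $\bad_c(A_c)$, and moves in other colours leave this set alone.
So $\beta_c=|\bad_c(A_c)|$ is the same in all inspected states.
We claim that
\begin{equation}\label{eq:max}
\max_{F\in M_c}|\bad_c(F)|=\beta_c.
\end{equation}

Let $c'$ be a twin of $c$, and consider any inspected state.
No block is inner in two colours, so Lemma~\ref{lem:count} for the colour $c'$ and $F=A_c$ gives $\beta_c\le\beta_{c'}$.
By symmetry $\beta_c=\beta_{c'}$.
Now let $X\notin\bad_c(A_c)$ be a reached point or a defective block.
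The set $\bad_c(A_c)\cup\{X\}$ has $\beta_{c'}+1$ members, none of which is a block in $\bad_{c'}(A_{c'})$.
By the same lemma, it is not contained in $\bad_c(F)$ for any $F\in M_c$.

Thus, in the matroid given by Lemma~\ref{lem:upper}, the independent set $\bad_c(A_c)$ spans every reached point and every defective block.
A move that changes this set replaces one member by a part that was already spanned, and the new set is again independent.
So its span is the same in all inspected states.
Every reached block is defective in one of these states, and hence $\bad_c(A_c)$ is a basis.
This proves \eqref{eq:max}.

Let $U_i$ be the set of reached points with parity $i$, and let $\cB$ be the set of reached blocks.
A reached block is defective exactly when all its colours are outer, so $\sum_c\pi_c(X)\not\equiv w(X)$ for $X\in\cB$.
We therefore have a barrier respecting $\cX$, with $h_c(F)=|\bad_c(F)|$.
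A reached part contributes $w_e$, $k-w_e$ or $1$ to the first three terms of the value.
As sources are outer, this contribution is in each case the deficiency of the part plus its number of inner colours.
All defective parts are reached, so the three terms sum to $d_\cX(\sigma)+\sum_c\beta_c$.
By \eqref{eq:max}, the value is $d_\cX(\sigma)$.
\end{proof}

\section{The union theorem for strong $\Delta$-matroids}\label{s:union}

\subsection{Proof of the main theorems}

We first treat even $\Delta$-matroids, allowing any grouping.

\begin{theorem}\label{thm:even}
Let $M_1,\dots,M_k$ be even $\Delta$-matroids, each occurring at least twice, and let $\cX$ be a grouping.
In polynomial time one can find a state $\sigma$ and a barrier respecting $\cX$ of value $d_\cX(\sigma)$.
In particular, $\sigma$ minimises $d_\cX$.
\end{theorem}

\begin{proof}
We describe a procedure that takes $(\cX,\sigma)$ and returns either a state of smaller deficiency or a barrier respecting $\cX$ of value $d_\cX(\sigma)$.
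Apply Proposition~\ref{prop:search}, followed by Proposition~\ref{prop:conflict} if a conflict is found.
We are done unless we obtain a state $\sigma'$ of the same deficiency with a blossom $X$.
In that case call the procedure on $(\cX/X,\sigma')$.
A barrier returned by this call also respects $\cX$ and has the required value.
A state returned by it is converted by Proposition~\ref{prop:shrink}.

There is at most one recursive call, and it has fewer parts, so the procedure takes polynomial time.
The initial deficiency is at most $kn$, so repeating the procedure at most $kn+1$ times produces a barrier.
Minimality follows from Lemma~\ref{lem:weak}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Let $\delta$ be the distance from $w$ to $M_1+\dots+M_k$.
By Theorem~\ref{thm:lift}, the lifts $\overline{M_c}$ are even $\Delta$-matroids on $[n]\cup\{*\}$, and we have membership oracles for them.
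Let $\cX$ have the elements of $[n]$ as points and $\{*\}$ as a block.
Apply Theorem~\ref{thm:even} twice, with $w_*=0$ and with $w_*=1$.
Each minimum is $\delta$ or $\delta+1$, and the two minima have different parities.

The run with minimum $\delta$ gives the sets required by Theorem~\ref{thm:A}.
The other run gives a barrier of value $\delta+1$.
Delete from $\cB$ any member containing $*$.
This lowers $|\cB|$ by at most one and increases no $h_c$, so it leaves a barrier for $M_1,\dots,M_k$ of value at least $\delta$.
By Lemma~\ref{lem:weak} no barrier has larger value, which proves Theorem~\ref{thm:B}.
\end{proof}

\subsection{Parity, intersection and partition}

\begin{corollary}\label{cor:applications}
The following problems can be solved in polynomial time.
\begin{enumerate}
\item Given a matroid $M$ by an independence oracle and a partition of its ground set into pairs, find a largest union of pairs that is independent in $M\vee M$.
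\item Given strong $\Delta$-matroids $M$ and $N$, decide whether $\eps_A+\eps_{A'}=\eps_B+\eps_{B'}$ for some $A,A'\in M$ and $B,B'\in N$.
\item Given a strong $\Delta$-matroid $M$ and $k\ge2$, decide whether $[n]$ is a disjoint union of $k$ feasible sets.
\item Given a strong $\Delta$-matroid, compute its diameter, and decide whether it has an antipode in a given face of the cube.
\item Under the hypotheses of Theorem~\ref{thm:A}, minimise a separable convex function over $M_1+\dots+M_k$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), let $P$ be the even $\Delta$-matroid of all unions of pairs, and let $M^{(t)}$ be the set of independent sets of size $t$, for $t$ at most the rank.
By the augmentation axiom, a set of size $2t$ is independent in $M\vee M$ if and only if it is a disjoint union of two members of $M^{(t)}$.
So we need the largest $t$ with $\one\in M^{(t)}+M^{(t)}+P+P$.

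For (2), test whether $2\cdot\one\in M+M+N^*+N^*$, where $N^*$ is the strong $\Delta$-matroid of complements of members of $N$.
For (3), take $k$ copies of $M$ and $w=\one$.
For (4), note that $\lVert\one-\eps_A-\eps_B\rVert_1=n-|A\sd B|$, and that a face contains an antipode exactly when twice its centre lies in $M+M$.

For (5), a sum of $\Delta$-matroids is a jump system \cite{BC95}.
Shioura and Tanaka \cite{ST07} minimise a separable convex function over a bounded jump system in polynomial time, given one of its points and a membership oracle.
Theorem~\ref{thm:A} supplies the oracle.
\end{proof}

\begin{remark}
Theorem~\ref{thm:A} also contains matching in general graphs: list the $\Delta$-matroid $\{\varnothing,\{u,v\}\}$ twice for each edge $uv$ and take $w=\one$.
If $U_1$ is a set of vertices and $\cB$ consists of the odd components left by deleting it, with all parities zero and $U_0=\varnothing$, then the barrier has the Tutte--Berge value $|\cB|-|U_1|$.
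\end{remark}

\subsection{Peerless antipodes and lower bounds}

We close by showing that the hypotheses of Theorem~\ref{thm:A} are needed.
The first construction below is the one from \cite{Lov81,JK82}.
The second uses a family of $\Delta$-matroids from \cite{FMN18}.

\begin{proposition}\label{prop:lower}
Every deterministic algorithm needs exponentially many membership queries for each of the following problems.
\begin{enumerate}
\item Decide whether $\one\in M+P+P$, where $M$ is the set of bases of a matroid and $P$ is an even $\Delta$-matroid.
\item Decide whether $\one\in M+M$, where $M$ is a $\Delta$-matroid.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), split $[4m]$ into $2m$ pairs and let $P$ consist of all unions of pairs.
Let $M$ consist of the $2m$-subsets not in $P$, together with at most one $2m$-subset $H\in P$.
Distinct members of $P$ of equal size differ in at least four elements, so $M$ is a sparse paving matroid.
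We have $\one\in M+P+P$ if and only if $H$ is present.
To rule this out, an algorithm must query all $\binom{2m}{m}$ candidates.

For (2), let $n$ be odd and let $M$ consist of all odd subsets of $[n]$, together with at most one even subset $H$.
This is a $\Delta$-matroid: in the exchange axiom take $f=e$ if $A=H$ or $|A\sd B|=1$, and any $f\ne e$ otherwise.
We have $\one\in M+M$ if and only if $H$ is present, and there are $2^{n-1}$ candidates.
\end{proof}

In the second construction, $H$ and its complement form a peerless antipode of the $n$-cube.
This is the configuration whose absence characterises strong $\Delta$-matroids.

\begin{remark}
Corollary~\ref{cor:applications}(5) allows costs on the sum $\sum_c\eps_{A_c}$, but not on the individual summands.
We do not know whether Theorem~\ref{thm:A} extends to valuated $\Delta$-matroids, each occurring at least twice.
\end{remark}

\end{document}
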